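\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem*{xrem}{Remark}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\rmh}{\mathrm{h}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hX}{\widehat{X}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Markov quasi-similarity from the backwards tail boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two probability-preserving systems, random or not, are quasi-similar if each can be intertwined with the other by a Markov operator with dense range. Vershik asked for a description of this relation, in particular among K-automorphisms and between an automorphism and a probability kernel. Ryzhikov and Thouvenot proved that all Bernoulli shifts are quasi-similar, and left open whether their class contains anything else.

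We show that this class consists of exactly the K-automorphisms. More generally, we use the backwards tail boundary to decide when an ergodic kernel is quasi-similar to an automorphism of positive entropy, up to the same question for their zero-entropy factors. We also prove that, over any countably infinite group, all free ergodic actions of completely positive outer Rokhlin entropy are quasi-similar.
\end{abstract}

Let $(X,\mu)$ and $(Y,\nu)$ be standard probability spaces. A \textbf{Markov operator} from $X$ to $Y$ is a positive linear map $\Phi:L^2(X)\to L^2(Y)$ with $\Phi1=1$ and $\Phi^\ast1=1$. Equivalently, $\Phi f=\sfE(f(x)\,|\,y)$ for some coupling of $\mu$ and $\nu$. A Markov operator $P$ from $X$ to itself is the same thing as a $\mu$-preserving probability kernel, or `polymorphism', and then $(X,\mu,P)$ is a \textbf{random system}. It is \textbf{ergodic} if $P$ fixes only the constants. An automorphism $T$ is regarded as a random system through its Koopman operator $U_T$.

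An \textbf{intertwiner} from $(X,\mu,P)$ to $(Y,\nu,Q)$ is a Markov operator $\Phi$ with $\Phi P=Q\Phi$. If there is one with dense range, then $Q$ is a \textbf{quasi-image} of $P$, written $Q\preceq P$. If also $P\preceq Q$, the systems are \textbf{quasi-similar}. The same definitions apply to \textbf{$G$-systems}, meaning probability-preserving actions of a countably infinite group $G$. For these, the adjoint of an intertwiner is an intertwiner, so $Y\preceq X$ holds exactly when there is an injective intertwiner from $Y$ to $X$. In particular, factors are quasi-images. Two $G$-systems are \textbf{quasi-affine} if a single intertwiner between them is injective and has dense range. This is an equivalence relation, and it implies quasi-similarity.

Quasi-similarity was brought into ergodic theory by Vershik~\cite{Ver05}. He posed the problem of describing all quasi-similar pairs consisting of an automorphism and a polymorphism, and that of describing the relation among automorphisms, above all K-automorphisms (\cite[Subsections 1.2 and 2.4]{Ver05}). Fr\k{a}czek and Lema\'nczyk~\cite{FL10} showed that it is strictly weaker than weak isomorphism, and that zero entropy and the K-property pass to quasi-images. They asked whether the Bernoulli property does too (\cite[Problem 1]{FL10}). Ryzhikov and Thouvenot~\cite{RT24} then proved that all Bernoulli shifts over a given $G$ are quasi-affine (this is the relation that they call quasi-similarity). They asked whether this class contains a non-Bernoulli action, and whether two actions of completely positive entropy can lie in different classes. Here and below, Bernoulli shifts and K-automorphisms are assumed non-trivial.

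This note shows that all K-automorphisms are quasi-affine, which answers the last three questions for $G=\bbZ$. It also reduces both of Vershik's problems, for ergodic systems, to the comparison of two automorphisms of entropy zero. The guiding idea comes from Austin's paper~\cite{Aus15}: the part of a random system that is not forgotten in the remote past is a classical system, its backwards tail boundary, and questions about the kernel should be moved there. We will see that every intertwiner into an automorphism passes through this boundary. We will also see that the forgotten part, which is spanned by martingale differences, can be recovered from an i.i.d.\ process.

For a $G$-system $X$ with $G$ amenable, let $\rmh(X)$ be its Kolmogorov-Sinai entropy and $\Pi(X)$ its Pinsker factor. If $G$ is non-amenable and $X$ is ergodic, let $\rmh(X)$ be the Rokhlin entropy and $\Pi(X)$ the outer Pinsker factor. Thus $\rmh(X)$ is the infimum of the Shannon entropies $\rmH(\beta)$ of countable generating partitions, and $\Pi(X)$ consists of the sets that lie in $\sigma_G(\beta)$, the invariant $\sigma$-algebra generated by $\beta$, for partitions $\beta$ of arbitrarily small entropy. We identify factors with invariant $\sigma$-algebras modulo null sets, and write $\sfE_\Pi$ for conditional expectation onto $\Pi$. The following facts will be used.
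\begin{itemize}
\item[(P1:] subadditivity) If $A\in\sigma_G(\beta)\vee\Pi(X)$ for partitions $\beta$ of arbitrarily small entropy, then $A\in\Pi(X)$. See~\cite[Section 2]{Sew20} for Rokhlin entropy.
\item[(P2:] Sinai's theorem) If $X$ is free and ergodic, and $B'$ is a Bernoulli shift of base entropy less than $\rmh(X)$, then $X\to\Pi(X)$ extends to a factor map $X\to\Pi(X)\times B'$. See~\cite{OW87} for amenable groups, and the relative form of the main theorem of~\cite{Sew20} in general.
\item[(P3:] Pinsker factors are respected) If $G$ is amenable, every intertwiner $\Phi$ from $X$ to $Y$ satisfies $\Phi\sfE_{\Pi(X)}=\sfE_{\Pi(Y)}\Phi$. Hence it restricts to an intertwiner of the Pinsker factors, which is injective if $\Phi$ is, and has dense range if $\Phi$ does.
\item[(P4:] Rokhlin-Sinai theorem~\cite{RS61}) If $T$ is an automorphism and the $\sigma$-algebras $\F_n=T^{-n}\F_0$, $n\in\bbZ$, increase and generate, then $\Pi(T)\subset\bigcap_n\F_n$. Equality holds for some such filtration.
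\end{itemize}
Fact (P3) follows from an argument of~\cite{LPT00}, also used in~\cite{FL10}. Under the joining given by $\Phi$, draw $x_1,x_2,\ldots$ independently given $y$. If $f\in L^2(\Pi(X))$, then $\Phi f(y)=\lim_n\frac1n\sum_{i\leq n}f(x_i)$ is measurable with respect to a join of zero-entropy factors, so $\Phi f\in L^2(\Pi(Y))$. The same applies to $\Phi^\ast$.

Now let $(X,\mu,P)$ be a random system. Let $(\omega_n)_{n\in\bbZ}$ be the stationary Markov chain with marginal $\mu$ and transition operator $P$, and let $U$ be the Koopman operator of the shift on its path space, so that $U(f(\omega_n))=f(\omega_{n+1})$. This shift is ergodic if $P$ is. Its factor defined by
\[\T:=\bigcap_n\sigma(\omega_k:\ k\leq n)\]
is the \textbf{backwards tail boundary}, denoted by $\hX$. The main theorem of~\cite{Aus15} states that
\begin{equation}\label{eq:austin}
\rmh(\hX)=\rmh_\op(\mu,P),
\end{equation}
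where $\rmh_\op$ is the operator entropy of~\cite{DF05}.

By (P4), applied in both directions of time, a function $v$ in $L^2$ of the Pinsker factor of the path space is determined by $(\omega_k)_{k\leq0}$ and also by $(\omega_k)_{k\geq0}$. The Markov property then gives $v=\sfE(v\,|\,\omega_0)$. So this factor may be regarded as a $\sigma$-algebra on $X$, where $P$ acts as an automorphism of entropy zero. We call this automorphism $\Pi(P)$. It lies in $\T$, so $\Pi(P)=\Pi(\hX)$. Reversing time shows that $\Pi(P^\ast)$ is its inverse.

\begin{thm}\label{thm:kernels}
Let $(X,\mu,P)$ be an ergodic random system, and let $T$ be an ergodic automorphism of positive entropy. Then:
\begin{enumerate}
\item[i)] $T\preceq P$ if and only if $\rmh_\op(\mu,P)>0$ and $\Pi(T)\preceq\Pi(P)$;
\item[ii)] $P\preceq T$ if and only if $\lim_n\|(P^\ast)^nf\|_2>0$ for every $f\neq0$ and $\Pi(P)\preceq\Pi(T)$.
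\end{enumerate}
If instead $T$ has entropy zero and $P\preceq T$, then $P$ is itself an automorphism of entropy zero.
\end{thm}

After passing to $\hX$, this will follow from a theorem about classical systems which holds over every group. Let $B$ be the Bernoulli shift $\{\pm1\}^{G\times\bbN}$ with the uniform measure. Its base space is atomless, so $B$ is isomorphic both to $B^\bbN$ and to $([0,1]\times\{\pm1\})^G$.

\begin{thm}\label{thm:groups}
Let $G$ be any countably infinite group. Every free ergodic $G$-system $X$ with $\rmh(X)>0$ is quasi-affine with $\Pi(X)\times B$. In particular, all free ergodic $G$-systems for which $\Pi(X)$ is trivial are quasi-affine.
\end{thm}

By~\cite[Theorem 2.1]{RT24}, one may replace $B$ here by any other Bernoulli shift.

If $Z$ is a common factor of two $G$-systems, an intertwiner between them is \textbf{over $Z$} if it is the identity on $L^2(Z)$. Since it is a contraction, its adjoint is then also over $Z$, and both commute with $\sfE_Z$. Given intertwiners $\Phi_1,\Phi_2,\ldots$ over $Z$ from $Z\times B$ to $X$, write $B=B_1\times B_2\times\cdots$ as a product of copies of itself, and form
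\begin{equation}\label{eq:mix}
\sum_{j\geq1}2^{-j}\Phi_j\sfE_{Z\times B_j}.
\end{equation}
This is an intertwiner over $Z$ which equals $2^{-j}\Phi_j$ on $L^2(Z\times B_j)\ominus L^2(Z)$. Its range therefore contains the range of every $\Phi_j$.

The first half of the proof of Theorem~\ref{thm:groups} uses martingale differences as the biases of a family of coins, which then turn out to be fair and independent. The past will be defined by Kieffer's random ordering of $G$~\cite{Kie75}. The passage to level sets resembles a step in~\cite{SewK}. Step 3 below is the zero-entropy case of a bound of Seward~\cite{SewW}, and we prove it using the random sets of Ab\'ert and Weiss~\cite{AW13}.

\begin{prop}\label{prop:dense}
If $X$ is a free ergodic $G$-system and $\Pi=\Pi(X)$, then some intertwiner over $\Pi$ from $\Pi\times B$ to $X$ has dense range.
\end{prop}

\begin{proof}
Let $V$ be the closed span of the ranges of all intertwiners over $\Pi$ from $\Pi\times B$ to $X$. It contains $L^2(\Pi)$ and is closed under complex conjugation. By separability and~(\ref{eq:mix}), it is enough to show that $V=L^2(X)$. So let $f$ be real and orthogonal to $V$, let $c\in\mathbb{R}$, and let $A:=\{f>c\}$. We will show that $A\in\Pi$. Since $c$ is arbitrary, this gives $f\in L^2(\Pi)$, and hence $f=0$.

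\emph{Step 1: a joining.} Let $\xi_g(x):=1_A(g^{-1}x)$, and for $L\subset G$ let $\A_L:=\Pi\vee\sigma(\xi_g:\ g\in L)$. Let $u=(u_g)_{g\in G}$ be i.i.d.\ uniform in $[0,1]$ and independent of $x$. Set $L_g(u):=\{k\in G:\ u_k<u_g\}$ and
\[D_g(x,u):=\xi_g(x)-\sfE_\mu(\xi_g\,|\,\A_{L_g(u)})(x)\in[-1,1].\]
Martingale convergence along finite sets exhausting $G$ provides jointly measurable versions, and $D_g(x,u)=D_e(g^{-1}x,g^{-1}u)$ almost surely. Given $(x,u)$, draw independent signs $s_g\in\{\pm1\}$ with means $D_g(x,u)$. The law of $(x,u,s)$ is $G$-invariant.

Fix a typical $u$ and a non-empty finite set $F\subset G$, and let $g\in F$ have the largest label $u_g$. For any other $k\in F$ we have $L_k(u)\cup\{k\}\subset L_g(u)$, so $D_k(\cdot,u)$ is $\A_{L_g(u)}$-measurable. Conditioning first on this $\sigma$-algebra gives
\[\sfE\Big(\prod_{k\in F}s_k\,\Big|\,\Pi,u\Big)=\sfE_\mu\Big(\prod_{k\in F}D_k(\cdot,u)\,\Big|\,\Pi\Big)=0.\]
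These moments determine the conditional law of $s$. Hence $s$ is uniform on $\{\pm1\}^G$ and independent of $(\Pi,u)$. So $(u,s)$ is a copy of $B$ independent of $\Pi$, and conditional expectation given $x$ is an intertwiner over $\Pi$ from $\Pi\times B$ to $X$.

\emph{Step 2: $A$ is predictable.} By Step 1, $\sfE(s_e\,|\,x)\in V$. Since $D_e$ has mean zero,
\[0=\sfE(fs_e)=\sfE(fD_e)=\sfE\big((f-c)D_e\big).\]
On $A$ we have $f-c>0$ and $D_e\geq0$, while off $A$ we have $f-c\leq0$ and $D_e\leq0$. So $D_e=0$ almost surely on $A$, and then also off $A$, because its mean is zero. Thus $A\in\A_{L_e(u)}$ for almost every $u$.

\emph{Step 3: $A$ lies in $\Pi$.} Let $\eps>0$. Conditioning on $u_e$, we find $t<\eps$ such that $A\in\A_L$ almost surely, where $L$ contains each element of $G\setminus\{e\}$ independently with probability $t$. By martingale convergence there are a finite set $W\subset G\setminus\{e\}$ and sets $A_K\in\A_K$, for $K\subset W$, such that
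\[\sfE\,\mu(A\triangle A_{L\cap W})<\eps.\]
Since the action is free, there is a finite partition of $X$ such that, for all $x$ outside a set of measure less than $\eps$, the points $g^{-1}x$, $g\in W$, lie in distinct cells. Let $C$ be a random union of cells, each included independently with probability $t$. Put
\[K(x):=\{g\in W:\ g^{-1}x\in C\}\quad\hbox{and}\quad A':=\{x:\ x\in A_{K(x)}\}.\]
For $x$ outside the exceptional set, $K(x)$ has the law of $L\cap W$. Hence $\sfE\,\mu(A\triangle A')<2\eps$, and we may fix $C$ with $\mu(C)+\mu(A\triangle A')<3\eps$.

Whenever $g\in K(x)$ we have $\xi_g(x)=1_{A\cap C}(g^{-1}x)$. So $A'$ is measurable with respect to $\Pi$ and the translates of $C$ and $A\cap C$. It follows that $A\in\sigma_G(\beta)\vee\Pi$, where $\beta$ is generated by the three sets $C$, $A\cap C$ and $A\triangle A'$. Each has measure less than $3\eps$, so $\rmH(\beta)\to0$ as $\eps\to0$. Now apply (P1).
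\end{proof}

\begin{xrem}
For an automorphism $T$ there is a more explicit construction. Use (P4) to choose a filtration whose backwards tail is $\Pi$. Choose $D_1,D_2,\ldots$ with values in $[-1,1]$ whose closed span is $L^2(\F_0)\ominus L^2(\F_{-1})$. Given $x$, draw symbols $b_n\in\bbN\times\{\pm1\}$ independently, with
\[\Pr\big(b_n=(j,s)\,\big|\,x\big)=2^{-j-1}\big(1+sD_j(T^nx)\big).\]
Conditioning successively on the $\F_n$, from the latest time backwards, shows that $(b_n)_n$ is i.i.d.\ and independent of $\Pi$. The range of the resulting intertwiner contains $L^2(\Pi)$ and every $D_j\circ T^n$, so it is dense by martingale convergence. \hfill$\lhd$
\end{xrem}

Proposition~\ref{prop:dense}, (P2) and~\cite{RT24} already give quasi-similarity. To obtain a single operator that is injective and has dense range, we use Baire's theorem.

\begin{prop}\label{prop:baire}
Let $Z$ be a factor of a $G$-system $X$. Suppose that
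\begin{enumerate}
\item[a)] some intertwiner $\Psi$ over $Z$ from $Z\times B$ to $X$ has dense range, and
\item[b)] $X\to Z$ extends to a factor map $X\to Z\times B'$ for every Bernoulli shift $B'$ of small enough base entropy.
\end{enumerate}
Then $X$ is quasi-affine with $Z\times B$.
\end{prop}

\begin{proof}
Let $\M$ be the set of intertwiners over $Z$ from $X$ to $Z\times B$, with the topology of strong convergence of both $\Phi$ and $\Phi^\ast$. It is non-empty and convex. It is closed in the set of all contractions, so it is completely metrizable. For $\eta>0$, $v\in L^2(X)\ominus L^2(Z)$ and $v'\in L^2(Z\times B)\ominus L^2(Z)$, the sets
\[\{\Phi\in\M:\ \dist(v,\ran\Phi^\ast)<\eta\}\quad\hbox{and}\quad\{\Phi\in\M:\ \dist(v',\ran\Phi)<\eta\}\]
are open. We will show that they are dense. A countable intersection of them then contains an operator $\Phi$ such that both $\Phi$ and $\Phi^\ast$ have dense range, as required. Fix $\Phi\in\M$ and $\eps\in(0,1)$.

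\emph{Step 1: the first set.} Write $B=B_1\times B_2\times\cdots$ as before, and define $\Phi'\in\M$ by
\[(\Phi')^\ast:=(1-\eps)\Phi^\ast\sfE_{Z\times B_1\times\cdots\times B_n}+\eps\Psi\sfE_{Z\times B_{n+1}}.\]
On $L^2(Z\times B_{n+1})\ominus L^2(Z)$ this equals $\eps\Psi$, so $v$ lies in the closure of its range. Also $\Phi'\to\Phi$ as $n\to\infty$ and $\eps\to0$.

\emph{Step 2: a family of intertwiners.} For a finite set $F\subset G\times\bbN$, write $y_F:=\prod_{i\in F}y_i$. By approximation we may assume that $v'$ is a finite sum
\[v'(z,y)=\sum_Fc_F(z)y_F,\]
in which each $F$ is non-empty and each $c_F$ is bounded.

Let $B'$ be $\{-1,0,1\}^{G\times\bbN}$ with independent coordinates, where $b_{g,j}$ takes each of the values $\pm1$ with probability $\delta_j/2$. Choose the numbers $\delta_j\in(0,1)$ so small that (b) applies, and regard $z$ and $b$ as functions on $X$. The array $a:=(|b_i|)_i$ is also a Bernoulli shift, so it is free and atomless. Choose a refining sequence of partitions $\Q_n$ of its state space which separates the points of a set of full measure, and such that $\Q_n$ has $2^n$ cells of equal measure.

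Let $\tau=(\tau_j)_{j\in\bbN}$ be a sequence of $\Q_n$-measurable functions with values $\pm1$, and set
\[w_{g,j}:=b_{g,j}\,\tau_j(g^{-1}a).\]
This is equivariant in $b$. Given $(z,a)$, the non-zero entries of $b$ are independent fair signs, so $(z,w)$ has the same law as $(z,b)$. Obtain $y\in B$ from $w$ by replacing its zeros with fresh independent fair signs. Then $R_\tau f:=\sfE(f(x)\,|\,z,y)$ defines a member of $\M$, and
\begin{equation}\label{eq:R}
R_\tau(c_Fw_F)=\delta_Fc_Fy_F,\quad\hbox{where}\ \delta_F:=\prod_{(g,j)\in F}\delta_j.
\end{equation}

\emph{Step 3: the second set.} For $\rho\in(0,1)$, let $N_\rho$ be the noise operator on $L^2(Z\times B)$, which multiplies $c(z)y_F$ by $\rho^{|F|}$. Let $\Theta:=N_\rho\Phi\in\M$ and $p:=1+\rho^2<2$. Suppose that $C\subset X$ depends only on $a$. Then $\Phi1_C$ takes values in $[0,1]$, and $\sfE_Z\Phi1_C=\mu(C)$. Bonami's inequality $\|N_\rho f\|_2\leq\|f\|_p$ on $B$ (see~\cite{Bon70}), applied for each fixed $z$, therefore gives
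\begin{equation}\label{eq:hyper}
\|\Theta1_C\|_2^2\leq\mu(C)^{2/p}.
\end{equation}

Now choose $\tau$ at random, with independent fair values for all $j$ and all cells. We claim that, for each $F$ in our sum,
\begin{equation}\label{eq:small}
\sfE_\tau\|\Theta(c_Fw_F)\|_2^2\to0\quad\hbox{as}\ n\to\infty.
\end{equation}
Let $\lambda$ be the self-coupling of $\mu$ given by $\Theta^\ast\Theta$. The expectation in~(\ref{eq:small}) is at most
\[\|c_F\|_\infty^2\int\big|\sfE_\tau\big(w_F(x)w_F(x')\big)\big|\,\lambda(\mathrm{d}x,\mathrm{d}x').\]
Fix $(g_0,j_0)\in F$, and write $a=a(x)$ and $a'=a(x')$. The integrand is at most $1$. It vanishes unless the cell of $\Q_n$ containing $g_0^{-1}a$ also contains either $g^{-1}a$ for some $(g,j_0)\in F$ with $g\neq g_0$, or $g^{-1}a'$ for some $(g,j_0)\in F$. The probability of the first alternative tends to zero by freeness. By~(\ref{eq:hyper}), the probability of the second, for a given $g$, is
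\[\sum_{C\in\Q_n}\langle\Theta1_{\{a\in g_0C\}},\Theta1_{\{a\in gC\}}\rangle\leq2^n\cdot2^{-2n/p}\to0.\]
This proves~(\ref{eq:small}).

We may therefore fix $n$ and $\tau$ so that $f:=\eps^{-1}\sum_F\delta_F^{-1}c_Fw_F$ satisfies $\|\Theta f\|_2<\eta$. Let $\Phi':=(1-\eps)\Theta+\eps R_\tau$. By~(\ref{eq:R}), $\|\Phi'f-v'\|_2<\eta$. Finally, $\|\Phi'-N_\rho\Phi\|\leq2\eps$, and the self-adjoint operators $N_\rho$ tend strongly to the identity as $\rho\to1$. So $\Phi'$ can be made arbitrarily close to $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Apply Proposition~\ref{prop:baire} with $Z=\Pi(X)$. Its hypotheses are given by Proposition~\ref{prop:dense} and (P2).
\end{proof}

\begin{cor}\label{cor:amen}
Let $G$ be amenable, and let $X$ and $Y$ be free ergodic $G$-systems of positive entropy. Then $Y\preceq X$ if and only if $\Pi(Y)\preceq\Pi(X)$, and $X$ and $Y$ are quasi-affine if and only if their Pinsker factors are. In particular, an automorphism is quasi-similar to a Bernoulli shift if and only if it is a K-automorphism, and any two K-automorphisms are quasi-affine.
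\end{cor}

\begin{proof}
All the `only if' statements follow from (P3). Conversely, take an intertwiner of the Pinsker factors and tensor it with the identity of $L^2(B)$. This preserves injectivity and density of the range, so Theorem~\ref{thm:groups} completes the proof.
\end{proof}

We now return to a random system $(X,\mu,P)$. Define $\Lambda:L^2(X)\to L^2(\hX)$ by
\[\Lambda f:=\sfE(f(\omega_0)\,|\,\T).\]
This is an intertwiner, since $\Lambda Pf=\sfE(f(\omega_1)\,|\,\T)=U\Lambda f$. It is the identity on $L^2(\Pi(P))$, so it commutes with $\sfE_{\Pi(P)}$. By reverse martingale convergence,
\begin{equation}\label{eq:norm}
\|\Lambda f\|_2=\lim_{n\to\infty}\|P^nf\|_2.
\end{equation}
Vershik~\cite{Ver05} already used the tail shift as a quasi-image of suitable non-mixing polymorphisms. The next proposition needs no such assumptions. Its first part is a Markov version of the universal property of the unitary asymptote of a contraction (see~\cite{SNF10}).

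\begin{prop}\label{prop:tail}
Every intertwiner $J$ from $P$ to an automorphism $T$ has the form $\widehat{J}\Lambda$ for some intertwiner $\widehat{J}$ from $\hX$ to $T$. Moreover, $\hX\preceq P$. Consequently, $T\preceq P$ if and only if $T\preceq\hX$.
\end{prop}

\begin{proof}
Let $v\in L^2(\hX)$. By the Markov property, $\sfE(v\,|\,\omega_k,\ k\geq-n)=f_n(\omega_{-n})$ for some $f_n$, and these functions converge to $v$. Conditioning on $\T$ gives $U^{-n}\Lambda f_n\to v$. So the increasing union $\bigcup_{k\geq0}U^{-k}\ran\Lambda$ is dense in $L^2(\hX)$.

Next, since $0\leq I-\Lambda^\ast\Lambda\leq I$, equation~(\ref{eq:norm}) gives
\[\|(I-\Lambda^\ast\Lambda)P^nf\|_2^2\leq\|P^nf\|_2^2-\|\Lambda P^nf\|_2^2=\|P^nf\|_2^2-\|\Lambda f\|_2^2\to0.\]
The Markov operators $J_n:=U_T^{-n}J\Lambda^\ast U^n$ therefore satisfy
\[J_nU^{-k}\Lambda f=U_T^{-n}J\Lambda^\ast\Lambda P^{n-k}f=U_T^{-n}JP^{n-k}f+o(1)=U_T^{-k}Jf+o(1)\]
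as $n\to\infty$. So they converge strongly to a Markov operator $\widehat{J}$ with $\widehat{J}U^{-k}\Lambda=U_T^{-k}J$ for all $k\geq0$. This is the required intertwiner.

The range of $\Lambda$ itself need not be dense. To repair this, we borrow from~\cite[Section 2]{FL10} the function on the circle given by
\[\varphi(\mathrm{e}^{2\pi\mathrm{i}t}):=\exp\big(2-|t-\tfrac12|^{-1}\big),\quad0\leq t\leq1,\]
with $\varphi(-1):=0$. It is shown there that its Fourier coefficients are non-negative and sum to $1$. Hence, with $\Pi=\Pi(P)$,
\[J_0:=\tfrac12\big(\varphi(U)+\sfE_\Pi\big)\Lambda\]
is an intertwiner from $P$ to $\hX$. Let $V$ be the closure of its range, so that $UV\subset V$. On $L^2(\Pi)$ the operator $J_0$ equals $\frac12(\varphi(U)+I)$, which is invertible there. So $V$ contains $L^2(\Pi)$, and hence also every vector $v=\varphi(U)\Lambda f$.

The spectral measure of such a vector $v$ is $\varphi^2m$ for some finite measure $m$. Since $\int\log\varphi=-\infty$, the logarithm of the density of its absolutely continuous part also has integral $-\infty$. By Szeg\H{o}'s theorem (\cite[Chapter 4]{Hof62}), the analytic polynomials are then dense in $L^2(\varphi^2m)$. Therefore $U^{-k}v\in V$ for every $k\geq0$. By the first paragraph, $V$ contains the whole range of the self-adjoint operator $\varphi(U)$ on $L^2(\hX)$. The kernel of that operator consists of eigenfunctions, so it lies in $L^2(\Pi)\subset V$. Thus $V=L^2(\hX)$.
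\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernels}]
By Proposition~\ref{prop:tail}, $T\preceq P$ if and only if $T\preceq\hX$. By (P3), this requires $\rmh(\hX)>0$. Ergodic automorphisms of positive entropy are free, so part (i) follows from Corollary~\ref{cor:amen}, equation~(\ref{eq:austin}) and the equality $\Pi(\hX)=\Pi(P)$.

For the rest of the proof, let $\hX$, $\Lambda$ and $\Pi$ be the objects associated to $P^\ast$. Taking adjoints, $P\preceq T$ holds exactly when there is an injective intertwiner $J$ from $P^\ast$ to $T^{-1}$. By~(\ref{eq:norm}), the two conditions in (ii) say that $\Lambda$ is injective and that $\Pi\preceq\Pi(T^{-1})$.

If such a $J$ exists, write $J=\widehat{J}\Lambda$. Then $\Lambda$ is injective. Also $\widehat{J}$ agrees with $J$ on $L^2(\Pi)$, so by (P3) it restricts to an injective intertwiner from $\Pi$ to $\Pi(T^{-1})$. Conversely, assume the two conditions. Then $\hX\preceq T^{-1}$: this is Corollary~\ref{cor:amen} if $\rmh(\hX)>0$, and otherwise $\hX=\Pi$. So there is an injective intertwiner $\widehat{J}$ from $\hX$ to $T^{-1}$, and we may take $J=\widehat{J}\Lambda$.

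Lastly, if $T$ has entropy zero, then (P3) gives $\widehat{J}=\widehat{J}\sfE_\Pi$, and so $J=J\sfE_\Pi$. If $J$ is injective, this forces $L^2(X)=L^2(\Pi)$.
\end{proof}

The kernels of most interest in~\cite{Ver05} are the \textbf{prime} ones, which have no non-trivial non-random factor. For these, $\Pi(P)$ is trivial. Theorem~\ref{thm:kernels} shows that a non-trivial prime kernel is quasi-similar either to no ergodic automorphism, or to precisely the K-automorphisms. The latter happens exactly when $\rmh_\op(\mu,P)>0$ and no non-zero orbit of $P^\ast$ tends to zero.

For other groups, we obtain the following answer to the first question of Ryzhikov and Thouvenot.

\begin{cor}\label{cor:examples}
If $G$ is non-amenable, then $B$ is quasi-affine with a free ergodic $G$-system of Rokhlin entropy zero. If $G$ is non-amenable and sofic, or if $G$ has an element of infinite order, then $B$ is quasi-affine with a non-Bernoulli $G$-system.
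\end{cor}

\begin{proof}
Over a non-amenable group, all Bernoulli shifts factor onto one another~\cite{Bow19}. Following~\cite{Bow16}, let $X$ be an inverse limit of Bernoulli shifts $X_1\leftarrow X_2\leftarrow\cdots$, where $X_n$ has base entropy $2^{-n}$. For each $m$, the base partitions of the $X_n$ with $n>m$ together generate $X$, so $\rmh(X)=0$. Each $X_n$ is a factor of $B$, so each subspace $L^2(X_n)$ is the range of an intertwiner from $B$ to $X$. Thus~(\ref{eq:mix}) gives hypothesis (a) of Proposition~\ref{prop:baire} with $Z$ trivial, and (b) holds because $X_1$ factors onto every Bernoulli shift. So $X$ is quasi-affine with $B$. If $G$ is sofic, then its Bernoulli shifts have positive Rokhlin entropy (see~\cite[Section 1]{Sew20}), so $X$ is not one of them.

Now suppose that $\bbZ\leq G$. Let $X_0$ be a non-Bernoulli K-automorphism~\cite{Orn74}. By Theorem~\ref{thm:groups}, there is an injective intertwiner $\Phi$ with dense range from $X_0$ to $\{\pm1\}^{\bbZ\times\bbN}$. The tensor power of $\Phi$ indexed by $G/\bbZ$ intertwines the two co-induced $G$-systems, the second of which is $B$. This operator and its adjoint have dense range, as one sees by approximating finite tensor products. The first co-induced system, restricted to $\bbZ$, has $X_0$ as a factor. It cannot be Bernoulli, because factors of Bernoulli $\bbZ$-systems are Bernoulli~\cite{Orn74}.
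\end{proof}

Several related questions are not settled by these results.
\begin{itemize}
\item We have not described quasi-similarity between two automorphisms of entropy zero. The examples in~\cite{FL10} show that it differs from weak isomorphism there.

\item Corollary~\ref{cor:examples} gives no non-Bernoulli example for a torsion group that is amenable or non-sofic. In the amenable case, the free ergodic members of the Bernoulli class are exactly the actions of completely positive entropy, so the question becomes whether one of those is non-Bernoulli.

\item For non-amenable groups, the Bernoulli class contains systems of entropy zero, and we do not know an intrinsic description of it.

\item Both~(\ref{eq:mix}) and the proof of Proposition~\ref{prop:baire} use convex combinations, so they give no control over the ergodicity of the joinings that they produce.

\begin{ques}
Do any two K-automorphisms have an ergodic joining whose Markov operator is injective and has dense range?
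\end{ques}
\end{itemize}

\end{document}
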